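\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

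\begin{document}
\title{Simply connected exotic fillings of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which 3-manifolds bound a simply connected 4-manifold with infinitely many smooth structures. We prove that all graph manifolds do, as do all toroidal L-spaces, and all connected sums of these with one another and with manifolds carrying a taut foliation, however the summands are oriented. We also prove that an irreducible 3-manifold whose boundary is an incompressible torus has at most five Dehn fillings that fail to bound such a 4-manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed, oriented 3-manifold. By a \emph{filling} of $Y$ we mean a compact, oriented, smooth 4-manifold with boundary $Y$. An \emph{exotic family} for $Y$ is an infinite set of simply connected fillings that are homeomorphic rel.\ boundary, no two of which are diffeomorphic. Diffeomorphisms here need not fix the boundary or preserve orientations. Our first result is as follows.

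\begin{theorem}\label{thm:sums}
Let $Y$ be a connected sum of closed, oriented 3-manifolds $Y_j$, each satisfying one of the following conditions.
\begin{enumerate}[(i)]
\item\label{it:graph} $Y_j$ is a graph manifold.
\item\label{it:taut} $Y_j$ carries a coorientable taut foliation.
\item\label{it:toroidal} $Y_j$ is an irreducible L-space containing an incompressible torus.
\item\label{it:interior} $Y_j$ is a Dehn filling of a knot manifold, along a slope in the interior of its set of L-space slopes.
\end{enumerate}
Then $Y$ has an exotic family.
\end{theorem}

A \emph{knot manifold} is a compact, oriented, irreducible 3-manifold whose boundary is an incompressible torus. An \emph{L-space} is a rational homology sphere with trivial reduced Heegaard Floer homology. None of the four conditions depends on the orientation of $Y_j$.

Our second result makes no assumption on foliations or on Floer homology.

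\begin{theorem}\label{thm:fillings}
Let $M$ be a knot manifold. Then the Dehn filling $M(r)$ has an exotic family for all but at most five slopes $r$.
\end{theorem}

If the fundamental group is unrestricted, exotic fillings always exist. Kasprowski, Orson, Powell, and Ray~\cite{KOPR} showed that every orientable 3-manifold bounds a stably exotic pair of nonorientable 4-manifolds, and they drew attention to the question of orientable fillings, which is \cite[Problem~4.6]{K3}. Sadykov~\cite{Sad} has since answered that question using relative hyperbolisation. His fillings are distinguished by their universal covers, in which the boundary has been unwrapped, so the method does not apply to simply connected fillings.

The simply connected problem was studied by Yasui~\cite{Yas} and by Etnyre, Min, and Mukherjee~\cite{EMM}; see also~\cite{IMT}. They obtained infinitely many smooth structures when $Y$ or $-Y$ has a contact structure that is symplectically fillable or has nonzero Heegaard Floer invariant. These hypotheses force $Y$ or $-Y$ to be tight, and they are not inherited by connected sums. Etnyre, Min, and Mukherjee proposed to treat the general case by embedding $Y$ in a closed symplectic 4-manifold, but Daemi, Lidman, and Miller Eismeier~\cite{DLM} found L-spaces with no such embedding. Our proofs need neither a contact structure on $Y$ nor an embedding of $Y$. They do not settle the general question.

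\begin{question}\label{q:main}
Does every closed, oriented 3-manifold have an exotic family?
\end{question}

The L-space conjecture~\cite{BGW,Juh} predicts that every irreducible 3-manifold other than an L-space satisfies~\eqref{it:taut}. If so, then by Theorem~\ref{thm:sums} and geometrisation, a counterexample to Question~\ref{q:main} must have a summand that is a hyperbolic L-space and does not satisfy~\eqref{it:interior}.

\subsection*{Proof strategy}
As in \cite{Yas,EMM}, we change the smooth structure by knot surgery in a Gompf nucleus. The difficulty is to find a filling with a nonzero invariant to start from. We find a knot in $Y$ on which surgery gives a manifold $P$ with $b_1(P)=1$ and nonzero Thurston norm. A taut foliation then provides a filling of $P$ with a nonzero class in $HF^+(P)$, and we must move this class from $P$ to $Y$ by attaching 2-handles.

The main step is Proposition~\ref{prop:move}. It says that a class which does not survive from the longitudinal filling to a given Dehn filling must come from every Dehn filling further around the circle of slopes. If one of those fillings is an L-space, this is impossible, and we obtain Theorem~\ref{thm:sums}. In general, the failure of the class to survive produces a nonzero invariant for the other Dehn filling, and we obtain Theorem~\ref{thm:fillings}.

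Combining taut foliations with the surgery triangle goes back to \cite{KMOS,OSgenus}. The last step in the proof of Proposition~\ref{prop:move} is a form of the rational blowdown argument of \cite{FSblow,Rob}. For surgeries on knots in $S^3$, a related nonvanishing theorem for contact invariants is due to Li, Wan, and Zhou~\cite{LWZ}.

\subsection*{Examples}

\begin{example}
Let $\Sigma$ be the Poincar\'e sphere. For $m,n\geq1$, the sum $m\Sigma\,\#\,n(-\Sigma)$ has no tight contact structure with either orientation~\cite{EH}. It has an exotic family by Theorem~\ref{thm:sums}, and so does its sum with any other manifold covered by that theorem.
\end{example}

\begin{example}
Let $K\subseteq S^3$ be a knot of genus $g>0$ with a positive L-space surgery. Then $S^3_r(K)$ satisfies~\eqref{it:interior} for every rational $r>2g-1$; see~\cite{RR}. If $K$ is hyperbolic, so are all but finitely many of these surgeries. Every connected sum of them, with any orientations, has an exotic family.
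\end{example}

\begin{example}
Every closed, oriented 3-manifold has a finite cover with an exotic family. Indeed, each prime summand that is not a graph manifold has a finite regular cover with $b_1>0$ \cite{Agol,AFW}, and this cover has a taut foliation~\cite{Gab}. Map $\pi_1(Y)$ onto the product of the deck groups. The corresponding cover of $Y$ is a connected sum of copies of these covers and of graph manifolds.
\end{example}

\subsection*{Organisation}
Section~\ref{sec:floer} collects the Floer theory that we need, and Section~\ref{sec:closed} constructs the closed 4-manifolds from which we start. Section~\ref{sec:move} contains the main step. In Section~\ref{sec:torus} we find the knots to which it will be applied. We prove Theorem~\ref{thm:sums} in Section~\ref{sec:sums} and Theorem~\ref{thm:fillings} in Section~\ref{sec:dehn}.

\subsection*{Conventions}
Manifolds are smooth, compact, oriented, and connected, unless stated otherwise. Both ends of a cobordism are connected. Floer homology has coefficients in $\F=\Z/2$. We count $S^3$ as a lens space and $S^1\times S^2$ as a graph manifold. The restriction of a \spinc\ structure is denoted by the same letter.

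\section{Mixed invariants and adjunction classes}\label{sec:floer}

\subsection{Cobordism maps}
A cobordism $W$ from $Y_0$ to $Y_1$ with a \spinc\ structure $\s$ induces an $\F[U]$-linear map $F_{W,\s}\colon HF^+(Y_0)\to HF^+(Y_1)$. We use the following results of Ozsv\'ath and Szab\'o.

\begin{enumerate}[(F1)]
\item For each $y\in HF^+(Y_0)$, only finitely many $\s$ have $F_{W,\s}(y)\neq0$ \cite[Theorem~3.3]{OS4}.
\item If $W=W_1\cup W_2$, then $F_{W_2,\s_2}\circ F_{W_1,\s_1}$ is the sum of the maps $F_{W,\s}$ over those $\s$ that restrict to $\s_1$ and $\s_2$ \cite[Theorem~3.4]{OS4}. These $\s$ form an orbit of the image of the Mayer--Vietoris map $\delta\colon H^1(W_1\cap W_2)\to H^2(W)$.
\item If $\s'$ extends $\s$ over $W\#\CPbar$, and $c_1(\s')$ takes the value $2j+1$ on the exceptional sphere, then $F_{W\#\CPbar,\s'}=U^{j(j+1)/2}F_{W,\s}$ \cite[Theorem~3.7]{OS4}.
\item If $\ft$ is nontorsion, then $HF^+(Y,\ft)$ is finite dimensional, and so is annihilated by a power of $U$. It vanishes if $|\ip{c_1(\ft),[\Sigma]}|>2g-2$ for some closed surface $\Sigma\subseteq Y$ of genus $g\geq1$ \cite[Theorems~5.2 and~7.1]{OSprop}.
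\end{enumerate}

Let $X$ be a filling of $Y$ with $b^+(X)\geq3$. The \emph{mixed invariant} $\Phi(X,\s)\in HF^+(Y,\s)$ of \cite[Section~8]{OS4} can be computed as follows. Choose any closed surface $S$ of positive square in $X$. Its tubular neighbourhood $\nu S$ is bounded by an admissible cut, and
\begin{equation}\label{eq:mixed}
\Phi(X,\s)=F_{X\setminus\nu S,\s}(z),
\end{equation}
where $z\in HF^+(\partial\nu S)$ depends only on the restriction of $\s$ to $\nu S$. Since $\delta$ vanishes for this cut, (F2) gives
\begin{equation}\label{eq:compose}
F_{W,\s_2}\big(\Phi(X,\s_1)\big)=\sum_{\s|_X=\s_1,\ \s|_W=\s_2}\Phi(X\cup W,\s)
\end{equation}
for every cobordism $W$ starting at $Y$. We also need the degree formula \cite[Theorem~7.1]{OS4}.

\begin{enumerate}[(F1)]\setcounter{enumi}{4}
\item If the boundary components are rational homology spheres, then $F_{W,\s}$ and $\Phi(X,\s)$ are homogeneous. Their degree is $c_1(\s)^2/4$ plus a constant that does not depend on $\s$.
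\end{enumerate}

For a closed 4-manifold $Z$, we define $\Phi(Z,\s)\in HF^+(S^3)$ by removing a ball. We call $\s$ \emph{basic} if $\Phi(Z,\s)$ is the nonzero element of lowest degree.

\begin{lemma}\label{lem:nocancel}
Let $X$ be a filling of $P$ with $b^+(X)\geq3$, let $W$ be a cobordism from $P$ to a rational homology sphere, and suppose that $\Phi(X\cup W,\s)\neq0$. Assume that $b_1(P)=0$, or that $b_1(P)=1$ and $\s|_P$ is nontorsion. Then $F_{W,\s}(\Phi(X,\s))\neq0$. In particular $\Phi(X,\s)\neq0$.
\end{lemma}

\begin{proof}
If $b_1(P)=0$, the sum in \eqref{eq:compose} has one term. Otherwise it runs over $\s+n\PD(h)$ for $n\in\Z$, where $h$ generates $H_2(P)$. As $h^2=0$, we have
\[c_1(\s+n\PD(h))^2=c_1(\s)^2+4n\ip{c_1(\s),h},\]
and $\ip{c_1(\s),h}\neq0$. By (F5), the terms lie in different degrees and cannot cancel.
\end{proof}

\subsection{Boundary sums}
Let $R$ be a filling of an L-space $L$, and let $\fu$ be a \spinc\ structure on $R$. Removing a ball from $R$ gives a homogeneous map from $HF^-(S^3)\cong\F[U]$ to $HF^-(L,\fu)\cong\F[U]$. It is multiplication by some $q(R,\fu)\in\{0,1,U,U^2,\dots\}$. The K\"unneth formula \cite[Theorem~6.2]{OSprop} and its naturality under cobordisms (see \cite[Section~4]{OSabs} and \cite[Section~5]{HMZ}) give the following.

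\begin{enumerate}[(F1)]\setcounter{enumi}{5}
\item There is an isomorphism $HF^+(Y\#L,\ft\#\fu|_L)\cong HF^+(Y,\ft)$ that depends only on $(Y,\ft)$ and $(L,\fu|_L)$. Under it, the map induced by $(Y\times I)\natural R$ is multiplication by $q(R,\fu)$.
\end{enumerate}

We call $R$ \emph{sharp} if every \spinc\ structure on $L$ has an extension $\fu$ with $q(R,\fu)=1$. Suppose that $R$ is a negative definite plumbing of spheres along a linear or star-shaped graph, with all weights at most $-2$, except possibly the central one. If its boundary is an L-space, then $R$ is sharp \cite[Corollary~1.5]{OSplumb}. Blow-ups of sharp fillings are sharp. In particular, every negative definite linear plumbing is sharp, and every oriented lens space bounds one.

\subsection{Adjunction classes}

\begin{definition}
Let $X$ be a 4-manifold. We call $c\in\Hom(H_2(X),\Z)$ an \emph{adjunction class} if
\[|c([\Sigma])|+[\Sigma]^2\leq 2g(\Sigma)-2\]
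for every closed surface $\Sigma$ in the interior of $X$ with positive genus and positive square. We write $\A(X)$ for the set of adjunction classes.
\end{definition}

If $b^+(X)>0$, then classes of positive square span $H_2(X;\Q)$, so $\A(X)$ is finite. Its cardinality is invariant under orientation-preserving diffeomorphisms. An adjunction class restricts to an adjunction class on any submanifold of codimension zero.

The next lemma is the adjunction inequality of \cite{OS4}. We include the proof because our manifolds have boundary.

\begin{lemma}\label{lem:adjunction}
Let $X$ be a 4-manifold whose boundary components are rational homology spheres. Suppose that either
\begin{enumerate}[(i)]
\item $X$ is a cobordism and $F_{X,\s}\neq0$, or
\item $X$ is a filling with $b^+(X)\geq3$ and $\Phi(X,\s)\neq0$.
\end{enumerate}
Then $c_1(\s)\in\A(X)$.
\end{lemma}

\begin{proof}
Suppose that a surface $\Sigma$ of genus $g\geq1$ and positive square violates the inequality. In case~(i), let $W=X$. In case~(ii), choose a surface $S$ of positive square with $S\cdot\Sigma=0$, add tubes to make it disjoint from $\Sigma$, and let $W=X\setminus\nu S$. After blowing up at $[\Sigma]^2$ points of $\Sigma$ and using (F3), we may assume that $[\Sigma]^2=0$ and $|\ip{c_1(\s),[\Sigma]}|>2g-2$.

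Let $Q$ be the incoming end of $W$. Then $W$ begins with $(Q\times I)\natural(D^2\times\Sigma)$, whose outgoing end is $Q\#(S^1\times\Sigma)$. By (F4), this end has trivial $HF^+$ in the \spinc\ structure $\s$. The image of $\delta$ is generated by $\PD[\Sigma]$, so (F2) gives
\[\sum_{n\in\Z}F_{W,\s+n\PD[\Sigma]}=0.\]
In case~(ii) it follows from \eqref{eq:mixed} that $\sum_n\Phi(X,\s+n\PD[\Sigma])=0$. As in Lemma~\ref{lem:nocancel}, the terms have different degrees. So in either case the term with $n=0$ vanishes, which is a contradiction.
\end{proof}

\section{Closed symplectic manifolds and knot surgery}\label{sec:closed}

Let $G$ be the nucleus of the $K3$ surface~\cite{GomNuc}. It is obtained from $D^4$ by attaching 2-handles along a $0$-framed right-handed trefoil and a $(-2)$-framed meridian. It is simply connected and Stein~\cite{GomStein}, it has $b^+(G)=1$, and its boundary is a homology sphere. It contains a torus $T$ of square zero with simply connected complement.

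\begin{lemma}\label{lem:cap}
Let $N$ be a possibly disconnected symplectic 4-manifold, and let $C_1,\dots,C_k$ be weakly convex components of $\partial N$. There is a simply connected 4-manifold $X$ with boundary $-C_1\sqcup\dots\sqcup-C_k$ such that the symplectic form extends over $N\cup X$. Moreover $X$ contains a copy of $G$ in its interior, and $b^+(X)\geq3$.
\end{lemma}

\begin{proof}
Join $C_1,\dots,C_k$ and the boundaries of three copies of $G$ by $k+2$ Weinstein 1-handles, to form a single weakly convex boundary component. This component can be capped off symplectically \cite{Eli,Etn}, and the cap can be chosen to be simply connected \cite[Theorem~1.2]{EMM}. The construction only involves a collar of the component being capped. Let $X$ be the union of the cap, the 1-handles, and the three nuclei. It is obtained from the cap by attaching 3-handles and then gluing in simply connected manifolds along their connected boundaries. Hence it is simply connected.
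\end{proof}

\begin{lemma}\label{lem:foliation}
Let $P\neq S^1\times S^2$ carry a coorientable taut foliation $\mathcal F$. Then $-P$ has a simply connected weak symplectic filling $N$ that contains a copy of $G$, such that $c_1(N)|_P=\pm e(\mathcal F)$.

If $P$ is irreducible and $b_1(P)>0$, then such a foliation exists. If in addition the Thurston norm of $P$ is nonzero, then we can arrange that $e(\mathcal F)$ is nontorsion.
\end{lemma}

\begin{proof}
By \cite{ET}, and by \cite{Bow,KR} for foliations of low regularity, $P\times[-1,1]$ has a symplectic form for which both ends are weakly convex. The contact structures on the ends are homotopic to $T\mathcal F$ as plane fields. Apply Lemma~\ref{lem:cap} to the end $P\times\{1\}$. The last two statements follow from Gabai's theorem that a norm-minimising surface is a union of leaves of a taut foliation \cite[Theorem~5.5]{Gab}.
\end{proof}

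Let $X$ be a 4-manifold with a chosen copy of $G$ in its interior. For a knot $K\subseteq S^3$, let $X_K$ be the result of knot surgery along $T$, as in~\cite{FSknot}. The manifold $G_K$ is simply connected, and it has the same boundary and the same even intersection form as $G$. So it is homeomorphic to $G$ rel.\ boundary \cite{Fre,Boy}, and $X_K$ is homeomorphic to $X$ rel.\ boundary.

\begin{lemma}\label{lem:criterion}
Let $X$ be a simply connected filling of $Y$ that contains a copy of $G$. If $|\A(X_K)|$ is unbounded as $K$ varies, then $Y$ has an exotic family.
\end{lemma}

\begin{proof}
Each $\A(X_K)$ is finite, so the $X_K$ represent infinitely many oriented diffeomorphism types. An unoriented diffeomorphism type accounts for at most two of these.
\end{proof}

\begin{lemma}\label{lem:knotsurgery}
Let $Z$ be a closed, simply connected 4-manifold with $b^+(Z)\geq3$ that contains a copy of $G$, and let $\s_0$ be basic. For every $n$, there is a knot $K$ such that $Z_K$ has $n$ basic \spinc\ structures that agree with $\s_0$ outside $G_K$ and have pairwise distinct Chern classes on $G_K$.
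\end{lemma}

\begin{proof}
Let $\Phi_Z\in\F[H^2(Z)]$ be the sum of $e^{c_1(\s)}$ over the basic \spinc\ structures, and put $\tau=e^{2\PD[T]}$. There is an identification of $H^2(Z_K)$ with $H^2(Z)$ that preserves $\PD[T]$ and the restriction to $Z\setminus G$. The knot surgery formula for the mixed invariant \cite{Mark,JZ} states that
\[\Phi_{Z_K}=\Delta_K(\tau)\,\Phi_Z,\]
where $\Delta_K$ is the symmetrised Alexander polynomial, reduced mod $2$.

The terms of $\Phi_Z$ in the coset $c_1(\s_0)+2\Z\PD[T]$ have the form $e^{c_1(\s_0)}f(\tau)$, where $f\neq0$. Choose $d$ larger than the difference between the highest and lowest exponents of $f$. By Seifert's realisation theorem, there is a knot $K$ with
\[\Delta_K(\tau)=1+\sum_{j=1}^n(\tau^{jd}-2+\tau^{-jd}).\]
Then $\Delta_Kf$ has at least $2n+1$ nonzero terms mod $2$. These give the required \spinc\ structures, since $\PD[T]$ vanishes outside $G_K$ and has infinite order on $G_K$.
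\end{proof}

If $Z$ is symplectic, then its canonical \spinc\ structure is basic \cite[Theorem~1.1]{OSsymp}, so Lemma~\ref{lem:knotsurgery} applies to it.

\section{Moving a Floer class between Dehn fillings}\label{sec:move}

In this section $M$ is a 3-manifold with torus boundary and $b_1(M)=1$. It may be reducible. Let $\lambda$ be its rational longitude, so that $b_1(M(\lambda))=1$ and all other Dehn fillings are rational homology spheres.

We write $\ip{-,-}$ for the intersection form on $H_1(\partial M)$. Its sign is chosen so that, for the exterior of a knot in $S^3$ with the usual longitude $\lambda$ and meridian $\mu$, we have $\ip{\lambda,\mu}=1$. For slopes $a$ and $b$ at distance one, let $W(a,b)$ be the 2-handle cobordism from $M(a)$ to $M(b)$. If $\ip{a,b}=1$, there is an exact triangle \cite[Theorem~9.12]{OSprop}
\begin{equation}\label{eq:triangle}
\cdots\to HF^+(M(b))\to HF^+(M(a))\to HF^+(M(a+b))\to\cdots,
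\end{equation}
in which each map is the sum, over all \spinc\ structures, of the maps induced by the corresponding cobordism. The composite of $W(b,a)$ and $W(a,a+b)$ is $W(b,a+b)\#\CPbar$, since the second handle is attached along a $(-1)$-framed meridian of the first.

Three slopes $(a,b,c)$ are \emph{positively ordered} if $\ip{a,b}\ip{b,c}\ip{a,c}>0$. This does not depend on how the slopes are oriented, and they can then be oriented so that all three factors are positive. Any ordered triple of distinct slopes is positively ordered for exactly one orientation of $M$.

For a cobordism $V$, let $\im(V)$ denote the sum of the images of the maps $F_{V,\s}$, over all $\s$.

\begin{proposition}\label{prop:move}
Let $(\lambda,r,t)$ be positively ordered. There are cobordisms
\[V\colon M(t)\to M(\lambda)\qquad\text{and}\qquad W\colon M(\lambda)\to M(r),\]
both built from 2-handles, with the following property. If $x\in HF^+(M(\lambda))$ does not lie in $\im(V)$, then $F_{W,\s}(x)\neq0$ for some $\s$.
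\end{proposition}

\begin{proof}
Orient the slopes so that $\ip{\lambda,r}$, $\ip{r,t}$, and $p:=\ip{\lambda,t}$ are positive. For $k\geq0$ let
\[\lambda_k:=\lambda+kpt,\]
which is the image of $\lambda$ under $k$ Dehn twists along $t$. We will first move $x$ to $M(\lambda_k)$. Then we will change the cobordism so that it passes through $M(r)$.

\medskip\noindent\emph{Step 1: the cobordism $V$.}
In the filling solid torus of $M(\lambda)$, take a curve of slope $t$ on a torus parallel to $\partial M$. Let $M^*\supseteq M$ be its exterior. Let $m$ be its meridian and let $f$ be the framing given by the torus, oriented so that $\ip{m,f}=1$. Filling along $m+kf$ has the effect of cutting along the torus and regluing by $k$ Dehn twists, while filling along $f$ compresses the torus. Hence
\[M^*(m+kf)=M(\lambda_k)\qquad\text{and}\qquad M^*(f)=M(t)\#L=:Y^*,\]
where $L$ is a lens space with $|H_1(L)|=p$. The direction of the twists can be read off from the case $p=1$, in which $M^*=M$, $m=\lambda$, and $f=t$.

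Let $V_k\colon Y^*\to M(\lambda_k)$ and $D_k\colon M(\lambda_k)\to M(\lambda_{k+1})$ be the 2-handle cobordisms between these fillings of $M^*$. Write $J_k:=\im(V_k)$ and $\gamma_k:=\sum_\s F_{D_k,\s}$. By \eqref{eq:triangle},
\begin{equation}\label{eq:kernel}
\ker\gamma_k\subseteq J_k.
\end{equation}
Let $R_L$ be a sharp linear plumbing with boundary $L$. Define $V$ to be $(M(t)\times I)\natural R_L$ followed by $V_0$. By (F6), the images of the maps induced by the first of these cobordisms span $HF^+(Y^*)$. Since $Y^*$ is a rational homology sphere, (F2) gives $\im(V)=J_0$.

\medskip\noindent\emph{Step 2: moving $x$ to $M(\lambda_k)$.}
We claim that
\begin{equation}\label{eq:claim}
J_{k+1}\subseteq\gamma_k(J_k).
\end{equation}
We have $V_k\cup D_k=V_{k+1}\#\CPbar$. Let $\widetilde\eta$ be the class in $H^2(V_k\cup D_k)$ dual to the cocore of the handle of $D_k$, with its sign chosen so that it takes the value $1$ on the exceptional sphere. Let $\eta$ be its restriction to $V_{k+1}$. The handle of $V_{k+1}$ is obtained by sliding that of $V_k$ once over that of $D_k$, so $\eta$ is the image of a generator of $H^2(V_{k+1},Y^*)$. As $Y^*$ is a rational homology sphere, $\eta$ has infinite order.

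Let $\fu$ be a \spinc\ structure on $V_{k+1}$. Extend it over the blow-up so that its Chern class takes the value $1$ on the exceptional sphere, and let $\s$ be the restriction of this extension to $V_k$. The other \spinc\ structures on $V_k\cup D_k$ that restrict to $\s$ are obtained by adding multiples of $\widetilde\eta$. So (F2) and (F3) give, for every $y\in HF^+(Y^*)$,
\begin{equation}\label{eq:theta}
\gamma_k\big(F_{V_k,\s}(y)\big)=\sum_{j\in\Z}F_{V_{k+1},\fu+j\eta}\big(U^{j(j+1)/2}y\big).
\end{equation}

We now show that $F_{V_{k+1},\fu}(y)\in\gamma_k(J_k)$ for all $\fu$, by induction on the least $i$ such that $U^iy=0$. There is nothing to prove if $i=0$. For $i>0$, the inductive hypothesis applies to every term on the right of \eqref{eq:theta} except those with $j=0$ and $j=-1$. Therefore
\[F_{V_{k+1},\fu}(y)\equiv F_{V_{k+1},\fu-\eta}(y)\mod\gamma_k(J_k)\]
for all $\fu$. Iterating this, and using that $F_{V_{k+1},\fu-j\eta}(y)=0$ for large $j$ by (F1), completes the induction. This proves \eqref{eq:claim}.

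Suppose that $\gamma_k(z)\in J_{k+1}$. By \eqref{eq:claim}, $z$ differs from an element of $J_k$ by an element of $\ker\gamma_k$, so $z\in J_k$ by \eqref{eq:kernel}. It follows that if $x\notin J_0$, then $\gamma_{k-1}\circ\dots\circ\gamma_0(x)\neq0$ for every $k\geq1$.

Fix $k$ large enough that $\ip{r,\lambda_k}=kp\ip{r,t}-\ip{\lambda,r}$ is positive, and let $D:=D_0\cup\dots\cup D_{k-1}$. By (F2), for each $x\notin J_0$ there is an $\s$ such that $F_{D,\s}(x)\neq0$.

\medskip\noindent\emph{Step 3: the cobordism $W$.}
The class $r$ lies in the interior of the convex cone spanned by $\lambda$ and $\lambda_k$. Subdivide this cone by primitive classes
\[\lambda=r_0,\ r_1,\ \dots,\ r_n=\lambda_k,\qquad\ip{r_i,r_{i+1}}=1,\]
one of which is $r$. Let $D'$ be the composite of the cobordisms $W(r_i,r_{i+1})$, and let $W$ be the part of $D'$ between $M(\lambda)$ and $M(r)$.

Both $D$ and $D'$ are products over $M$. Write
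\[D=(M\times I)\cup R\qquad\text{and}\qquad D'=(M\times I)\cup R'.\]
The manifolds $R$ and $R'$ have the same boundary. It is the lens space $L'$ formed from $\partial M\times I$ and the solid tori with meridians $\lambda$ and $\lambda_k$. The manifold $R'$ is the linear plumbing with weights $-a_1,\dots,-a_{n-1}$, where $r_{i-1}+r_{i+1}=a_ir_i$. This is the resolution of a cyclic quotient singularity determined by our subdivision of the cone. So it is negative definite, and hence sharp.

Shrink $R$ and $R'$ into the interiors of $D$ and $D'$, and join them to the incoming end by an arc. This gives decompositions
\[D=\big((M(\lambda)\times I)\natural R\big)\cup C\qquad\text{and}\qquad D'=\big((M(\lambda)\times I)\natural R'\big)\cup C,\]
with the same cobordism $C$ from $M(\lambda)\#L'$ to $M(\lambda_k)$. For both decompositions $\delta=0$, since $H^1(M(\lambda)\#L')$ extends over the first piece.

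Now let $x\notin J_0$, and choose $\s$ such that $F_{D,\s}(x)\neq0$. Since $R'$ is sharp, there is a \spinc\ structure $\s'$ on $D'$ that agrees with $\s$ outside $R'$ and has $q(R',\s')=1$. By (F2) and (F6),
\[F_{D,\s}=q(R,\s)\cdot F_{D',\s'}.\]
Thus $F_{D',\s'}(x)\neq0$. Finally, $M(r)$ is a rational homology sphere, so $F_{D',\s'}$ factors through $F_{W,\s'}$. Hence $F_{W,\s'}(x)\neq0$.
\end{proof}

\begin{remark}\label{rem:Lspace}
Suppose that $M(t)$ is an L-space. Then $U$ is surjective on $HF^+(M(t))$. By (F4), $\im(V)$ is contained in the summands of $HF^+(M(\lambda))$ belonging to torsion \spinc\ structures. So Proposition~\ref{prop:move} applies to every nonzero class in a nontorsion summand.
\end{remark}

\section{Curves on a torus}\label{sec:torus}

Let $Y=M_1\cup M_2$ be a rational homology sphere, split along a torus. Assume that $M_1$ is a knot manifold, and that $M_2$ is either a knot manifold or a solid torus. Each $M_i$ has $b_1=1$, and their rational longitudes $\lambda_1$ and $\lambda_2$ are distinct slopes on the torus.

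Given a slope $r\neq\lambda_1,\lambda_2$, let $E_r$ be the exterior in $Y$ of a curve of slope $r$ on the torus. Let $m$ be the meridian of the curve, let $t$ be the framing given by the torus, and let $\lambda$ be the rational longitude of $E_r$. Then
\[E_r(m)=Y\qquad\text{and}\qquad E_r(t)=M_1(r)\#M_2(r).\]
Let $\ell(r)\in\Q$ be the self-linking number of the curve with respect to $t$. We write $\Delta$ for the distance between slopes.

\begin{lemma}\label{lem:torus}
The following hold.
\begin{enumerate}[(i)]
\item\label{it:linking} We have $\ell(r)=\pm\ip{\lambda_1,r}\ip{r,\lambda_2}/\ip{\lambda_1,\lambda_2}$, with a sign that does not depend on $r$.
\item\label{it:order} The triple $(\lambda,m,t)$ is positively ordered if and only if $\ell(r)<0$.
\item\label{it:norm} If $|\ell(r)|\geq3$ and $\Delta(r,\lambda_2)\geq3$, then $E_r(\lambda)$ is irreducible and has nonzero Thurston norm.
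\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=\alpha\lambda_1+\beta\lambda_2$ with $\alpha,\beta\in\Q$. The push-off of $r$ into $M_1$ is rationally homologous there to $\beta\lambda_2$, and the push-off into $M_2$ is rationally homologous there to $\alpha\lambda_1$. Since $\lambda_2$ bounds a rational chain in $M_2$, these two classes have linking number $\pm\alpha\beta\ip{\lambda_1,\lambda_2}$. This proves~\eqref{it:linking}.

Orient $t$ and $m$ so that $\ip{t,m}=1$. Then $\lambda$ is a rational multiple of $t-\ell(r)m$. So $\ip{\lambda,m}\ip{m,t}\ip{\lambda,t}$ is a positive multiple of $-\ell(r)$, which proves~\eqref{it:order}. We also see that $\Delta(\lambda,t)$ is the numerator of $|\ell(r)|$.

For~\eqref{it:norm}, note that $E_r$ is the union of $M_1$, $M_2$, and the product of a pair of pants with a circle, where the circle has slope $t$ on $\partial E_r$. After filling along $\lambda$, this product becomes a Seifert manifold over an annulus, with one cone point of order $\Delta(\lambda,t)\geq3$. If $M_2$ is a solid torus, we add it to the Seifert piece. The base then becomes a disc, with a second cone point of order $\Delta(r,\lambda_2)\geq3$. In both cases the base has negative orbifold Euler characteristic $\chi$.

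Thus $E_r(\lambda)$ is a union of irreducible manifolds along incompressible tori, and so it is irreducible. A generator $\varphi$ of $H^1(E_r(\lambda))$ is nonzero on the fibre $t$, since $t\neq\lambda$. The Thurston norm is additive along incompressible tori \cite[Proposition~3.5]{EN}, and the restriction of $\varphi$ to the Seifert piece has norm $|\varphi(t)\chi|>0$.
\end{proof}

We recall two results on L-space fillings. Let $M$ be a knot manifold with $b_1(M)=1$, and let $\mathcal L^\circ(M)$ be the interior of the set of its L-space slopes. Rasmussen and Rasmussen~\cite{RR} proved that if $\mathcal L^\circ(M)$ is nonempty, then it consists of the rational slopes outside a closed arc $I(M)$. This arc has rational endpoints, contains the rational longitude, and may be a single point. Hanselman, Rasmussen, and Watson~\cite{HRW} proved that a union $M_1\cup M_2$ of two such knot manifolds is an L-space if and only if every rational slope lies in $\mathcal L^\circ(M_1)\cup\mathcal L^\circ(M_2)$.

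\begin{proposition}\label{prop:knot}
Let $Y$ satisfy condition \eqref{it:toroidal} or \eqref{it:interior} of Theorem~\ref{thm:sums}. There is a knot in $Y$, with exterior $E$, meridian $m$, and rational longitude $\lambda$, and a slope $t$, such that
\begin{enumerate}[(i)]
\item $(\lambda,m,t)$ is positively ordered,
\item $E(t)$ is an L-space, and
\item $E(\lambda)$ is irreducible and has nonzero Thurston norm.
\end{enumerate}
\end{proposition}

\begin{proof}
Under condition~\eqref{it:toroidal}, split $Y=M_1\cup M_2$ along an incompressible torus, and let $I_i=I(M_i)$. By the results just recalled, these arcs have rational endpoints and no rational point in common, so they are disjoint. Under condition~\eqref{it:interior}, let $M_1$ be the given knot manifold and let $M_2$ be the filling solid torus. Let $I_1=I(M_1)$ and $I_2=\{\lambda_2\}$, which are disjoint by hypothesis.

In both cases $\lambda_i\in I_i$, and $M_1(r)\#M_2(r)$ is an L-space for every rational $r$ outside $I_1\cup I_2$. The complement of $I_1\cup I_2$ consists of two open arcs, which are separated by $\lambda_1$ and $\lambda_2$. By Lemma~\ref{lem:torus}~\eqref{it:linking}, $\ell$ is negative on one of them. Choose an infinite sequence of distinct rational slopes $r$ in a compact subarc of that one. Then $\Delta(r,\lambda_1)$ and $\Delta(r,\lambda_2)$ tend to infinity, and hence so does $|\ell(r)|$. By Lemma~\ref{lem:torus}, we may take $E=E_r$ for any $r$ far enough along the sequence.
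\end{proof}

\section{Exotic families for connected sums}\label{sec:sums}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
We first sort the summands. Decompose the graph manifolds into primes. A prime graph manifold that is not an L-space is either $S^1\times S^2$ or carries a coorientable taut foliation. This follows from \cite{Gab} if $b_1>0$, and from \cite{BC,HRRW} if $b_1=0$. A prime graph manifold that is an L-space either satisfies~\eqref{it:toroidal} or is Seifert fibred over $S^2$. In the latter case, with one of its orientations it bounds a sharp, negative definite plumbing $R$, as in Section~\ref{sec:floer}. This plumbing has a symplectic form with convex boundary~\cite{GS}.

So we may write $Y=Y_1\#\dots\#Y_k$, where each $Y_j$ has one of the following types. For each type except (a), we choose a weak symplectic filling $N_j$.
\begin{enumerate}[(a)]
\item $Y_j$ is an L-space that bounds a sharp plumbing $R_j$. Here we set $N_j=\emptyset$.
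\item $Y_j$ is an L-space, and $-Y_j$ bounds a negative definite plumbing of spheres. Let $N_j$ be this plumbing.
\item $Y_j$ is an L-space satisfying \eqref{it:toroidal} or \eqref{it:interior}. Let $E_j$ be the knot exterior from Proposition~\ref{prop:knot}, and let $P_j=E_j(\lambda)$. Let $N_j$ be a filling of $-P_j$ from Lemma~\ref{lem:foliation}, such that $c_1(N_j)$ is nontorsion on $P_j$.
\item $Y_j$ is $S^1\times S^2$ or carries a coorientable taut foliation. Let $N_j$ be $S^1\times D^3$ or the filling of $-Y_j$ from Lemma~\ref{lem:foliation}, respectively.
\end{enumerate}
Number the summands so that those of types (a), (b), and (c) are $Y_1,\dots,Y_l$.

Lemma~\ref{lem:cap} gives a closed symplectic manifold $Z=X\cup N_1\cup\dots\cup N_k$, where $X$ is simply connected, contains a nucleus $G$, and has $b^+(X)\geq3$. The boundary of each nonempty $N_j$ carries its fundamental group, so $Z$ is simply connected. All knot surgeries below take place in $G\subseteq X$.

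\medskip\noindent\emph{The fillings.}
For $0\leq j\leq l$, we construct a filling $X^j$ of the L-space $B_j:=Y_1\#\dots\#Y_j$ that contains $G$ and $N_{j+1},\dots,N_k$ in its interior. Let $X^0$ be $Z$ with a ball removed from $X\setminus G$, so that $B_0=S^3$.

To \emph{excise} $N_j$ means to remove its interior, together with a neighbourhood of an arc joining it to the boundary. We take the arc to be disjoint from $G$ and from the other $N_i$. This changes the boundary by a connected sum with $-\partial N_j$. Given $X^{j-1}$, we define $X^j$ according to the type of $Y_j$.
\begin{enumerate}[(a)]
\item Let $X^j=X^{j-1}\natural R_j$.
\item Let $X^j$ be the result of excising $N_j$ from $X^{j-1}$.
\item Excise $N_j$ from $X^{j-1}$ to obtain a filling $X'$ of $B_{j-1}\#P_j$. Apply Proposition~\ref{prop:move} to $M=B_{j-1}\#E_j$ and the slopes $(\lambda,m,t)$. This gives a cobordism $W$ from $B_{j-1}\#P_j$ to $B_j$. Let $X^j=X'\cup W$.
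\end{enumerate}
Finally, excise $N_{l+1},\dots,N_k$ from $X^l$ to obtain a filling $\widehat X$ of $Y$. It is obtained from $X$ by removing a ball, removing neighbourhoods of arcs, and attaching 2-handles. Hence it is simply connected. All of these manifolds have $b^+\geq3$.

\medskip\noindent\emph{The invariants.}
Let $K$ be a knot. Let $\s$ be a basic \spinc\ structure on $Z_K$ that agrees with the canonical one outside $G_K$. We claim that each $X^j_K$ has a \spinc\ structure $\s_j$ with $\Phi(X^j_K,\s_j)\neq0$ that agrees with $\s$ on $G_K$ and on $N_{j+1},\dots,N_k$.

For $j=0$ take $\s_0=\s$. The inductive step follows in type (a) from \eqref{eq:compose} and (F6), and in type (b) from Lemma~\ref{lem:nocancel}. In type (c), the manifold $B_{j-1}\#P_j$ has $b_1=1$, and the restriction of $\s_{j-1}$ to it is nontorsion. So Lemma~\ref{lem:nocancel} shows that
\[x:=\Phi(X'_K,\s_{j-1})\]
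is a nonzero class in a nontorsion summand of $HF^+(B_{j-1}\#P_j)$. The Dehn filling $M(t)=B_{j-1}\#E_j(t)$ is an L-space. By Proposition~\ref{prop:move} and Remark~\ref{rem:Lspace}, we have $F_{W,\fu}(x)\neq0$ for some $\fu$. By \eqref{eq:compose}, some extension of $\s_{j-1}|_{X'_K}$ over $X'_K\cup W$ has nonzero mixed invariant. This proves the claim.

By Lemma~\ref{lem:adjunction}, $c_1(\s_l)$ is an adjunction class of $X^l_K$. It restricts to an adjunction class of $\widehat X_K$ that agrees with $c_1(\s)$ on $G_K$. Lemma~\ref{lem:knotsurgery} now shows that $|\A(\widehat X_K)|$ is unbounded as $K$ varies. By Lemma~\ref{lem:criterion}, $Y$ has an exotic family.
\end{proof}

\begin{remark}
Etnyre, Min, and Mukherjee~\cite[Section~1.2]{EMM} ask whether every 3-manifold has a filling with nonzero mixed invariant, and whether it can be chosen simply connected. If $Y$ in Theorem~\ref{thm:sums} is a rational homology sphere, then Lemma~\ref{lem:nocancel} applies to the final excisions too. So $\widehat X$ answers both questions affirmatively for $Y$.
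\end{remark}

\section{Exotic families for almost all Dehn fillings}\label{sec:dehn}

We now allow both of the alternatives in Proposition~\ref{prop:move} to occur.

\begin{proposition}\label{prop:dichotomy}
Let $E$ be a 3-manifold with torus boundary, $b_1(E)=1$, and rational longitude $\lambda$. Suppose that $E(\lambda)$ is irreducible and has nonzero Thurston norm. Let $m$ and $t$ be distinct slopes other than $\lambda$, and write $E(t)=Y'\#L$, where $L$ is a lens space. Then at least one of $E(m)$ and $Y'$ has an exotic family.
\end{proposition}

\begin{proof}
Having an exotic family does not depend on the orientation, so we may orient $E$ so that $(\lambda,m,t)$ is positively ordered. Let $P=E(\lambda)$, and let $V$ and $W$ be as in Proposition~\ref{prop:move}. Precede $V$ by $(Y'\times I)\natural R_L$, where $R_L$ is a sharp plumbing with boundary $L$. This gives a cobordism $V'$ from $Y'$ to $P$, built from 2-handles. By (F2) and (F6), $\im(V')=\im(V)$.

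By Lemmas~\ref{lem:foliation} and~\ref{lem:cap}, there is a closed symplectic manifold $Z=X\cup_PN$ with $\partial X=P$ and $b^+(X)\geq3$, whose canonical \spinc\ structure is nontorsion on $P$. Both $X$ and $N$ are simply connected, and each contains a nucleus.

Consider the pairs $(K,\s)$, where $\s$ is a basic \spinc\ structure on $X_K\cup N$ that agrees with the canonical one outside $G_K\subseteq X_K$. There are two cases.

\medskip\noindent\emph{Case 1: $\Phi(X_K,\s)\notin\im(V')$ for every such pair.}
By Proposition~\ref{prop:move} and \eqref{eq:compose}, each $\s|_{X_K}$ extends to a \spinc\ structure on $X_K\cup W$ with nonzero mixed invariant. By Lemmas~\ref{lem:adjunction} and~\ref{lem:knotsurgery}, $|\A(X_K\cup W)|$ is unbounded. Since $X\cup W$ is a simply connected filling of $E(m)$, Lemma~\ref{lem:criterion} gives an exotic family for $E(m)$.

\medskip\noindent\emph{Case 2: $x:=\Phi(X_K,\s)\in\im(V')$ for some such pair.}
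Fix this pair, and apply Lemma~\ref{lem:knotsurgery} to $X_K\cup N$ and $\s$, using the nucleus in $N$. For each $n$ we obtain a knot $K'$ and $n$ basic \spinc\ structures $\s'$ on $X_K\cup N_{K'}$. They all restrict to $\s$ on $X_K$, and their Chern classes are distinct on $G_{K'}$.

Let $N_{K'}^\circ$ be $N_{K'}$ with a ball removed, viewed as a cobordism from $P$ to $S^3$. By Lemma~\ref{lem:nocancel}, each $\s'$ satisfies $F_{N^\circ_{K'},\s'}(x)\neq0$. Since $x\in\im(V')$, there is a \spinc\ structure $\fu$ on $V'$ such that
\[F_{N^\circ_{K'},\s'}\circ F_{V',\fu}\neq0.\]
By (F2), some extension of $\s'|_{N^\circ_{K'}}$ over $V'\cup N^\circ_{K'}$ induces a nonzero map from $HF^+(Y')$ to $HF^+(S^3)$. Lemma~\ref{lem:adjunction} then gives $|\A(V'\cup N_{K'})|\geq n$.

The manifold $V'\cup N$ is a filling of $-Y'$. It is obtained from $N$ by attaching 2-handles, so it is simply connected. Lemma~\ref{lem:criterion} gives an exotic family for $-Y'$, and hence for $Y'$.
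\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fillings}]
If $b_1(M)\geq2$, then every Dehn filling has $b_1>0$. At most three of them are reducible~\cite{GL}. The others carry taut foliations~\cite{Gab}, so Theorem~\ref{thm:sums} applies to them.

Now suppose that $b_1(M)=1$, and let $\lambda_1$ be the rational longitude. Let $a$ and $b$ be slopes other than $\lambda_1$, with $\Delta(a,b)\geq3$. We claim that $M(a)$ or $M(b)$ has an exotic family. By symmetry we may assume that $\Delta(a,\lambda_1)\geq\Delta(b,\lambda_1)$. Apply Lemma~\ref{lem:torus} to $Y=M(b)$, with $M_1=M$, with $M_2$ the filling solid torus, and with $r=a$. Then $\lambda_2=b$ and
\[|\ell(a)|=\frac{\Delta(a,\lambda_1)\,\Delta(a,b)}{\Delta(b,\lambda_1)}\geq3.\]
So $E_a(\lambda)$ is irreducible and has nonzero Thurston norm. Moreover $E_a(m)=M(b)$ and $E_a(t)=M(a)\#L$ for a lens space $L$. The claim follows from Proposition~\ref{prop:dichotomy}.

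Hence, among the slopes other than $\lambda_1$, any two whose fillings have no exotic family are at distance one or two. Such slopes have distinct images in the projective line over $\Z/3$, so there are at most four of them. Including $\lambda_1$ gives at most five.
\end{proof}

\begin{remark}
Suppose that $b_1(M)=1$, and that the longitudinal filling of $M$ is irreducible and has nonzero Thurston norm. Then Proposition~\ref{prop:dichotomy} applies to $M$ itself, and Theorem~\ref{thm:sums} applies to the longitudinal filling. In this case at most one Dehn filling of $M$ has no exotic family.
\end{remark}

\end{document}
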